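\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\CN{\mathcal{N}}
\def\CD{\mathcal{D}}
\def\CP{\mathcal{P}}
\def\CF{\mathcal{F}}
\def\X{\mathbb{X}}
\def\tilde{\widetilde}
\def\bar{\overline}

\title{Dynamics of Two-Dimensional $\CN=(2,2)$ Theories\\ with Doubly Charged Semichiral Superfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\CN=(2,2)$ gauged linear sigma models in which semichiral superfields couple to a vector multiplet and a twisted vector multiplet at once, both nonabelian. There are two equivariant elliptic genera, one for each chirality, and we compute both by localization. Linear models without semichiral superfields obey a quadratic identity between the two. For a family with gauge group $U(k)\times U(\tilde k)$ and an arbitrary semichiral representation, we show that this identity holds if and only if no semichiral field is charged under both factors. The known agreement between models with and without semichiral superfields therefore fails in general. For the smallest examples we also exclude every connected nonlinear model of chiral and twisted chiral fields with isolated fixed points. On the Coulomb branch the semichiral fields generate no superpotential of either kind, and we find the generalized K\"ahler potential that they generate.
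\end{abstract}

\section{Introduction}

Sigma models with $\CN=(2,2)$ supersymmetry in two dimensions are built from chiral, twisted chiral~\cite{GHR} and semichiral~\cite{BLR} superfields. The last kind is needed whenever the two complex structures of the target do not commute~\cite{LRUZ}. It is natural to ask whether a protected quantity can detect it.

The computations done so far suggest that it cannot. Nian and Zhang~\cite{NZ} studied abelian gauged linear sigma models (GLSMs). They found that a semichiral pair contributes to the elliptic genus like two chiral fields of opposite charge, and that it does not contribute to the effective twisted superpotential. Crichigno and Ro\v cek~\cite{CR} showed that the semichiral GLSMs they considered are continuous deformations of ordinary ones. Benini, Crichigno, Jain and Nian~\cite{BCJN} showed that the sphere partition function does not see this deformation, also for nonabelian groups. In the setting of the chiral de Rham complex, Heluani and Zabzine~\cite{HZ} remarked that the elliptic genus appears to give nothing new.

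We show that semichiral superfields can give new answers. A chiral field is minimally coupled to a vector multiplet, and a twisted chiral field to a twisted vector multiplet. A semichiral pair can be charged under both, in which case we call it \emph{doubly charged}. Its effect is invisible in a single elliptic genus. However, a $(2,2)$ theory has two elliptic genera $Z_\pm$, which are functions of the flavor chemical potentials $v$. In GLSMs without semichiral fields they satisfy
\begin{equation}\label{eq:intro}
Z_+(v)\,Z_+(-v)=Z_-(v)\,Z_-(-v)\,.
\end{equation}
We derive a formula for $Z_\pm$ with nonabelian gauge groups. If no pair is doubly charged, both genera are those of one model without semichiral fields, which extends the result of Ref.~\cite{NZ}. For a family of $U(k)\times U(\tilde k)$ models we prove the converse: any doubly charged pair, in any representation, violates \eqref{eq:intro}. For the smallest members of this family we rule out nonlinear models of chiral and twisted chiral fields as well, provided that their target is connected and has isolated fixed points.

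We then turn to the Coulomb branch. The vanishing of the twisted superpotential found in Ref.~\cite{NZ} persists, and the superpotential vanishes too. That paper left the effective generalized K\"ahler potential open. We compute the contribution of the semichiral fields to it, together with all higher powers of constant field strengths.

Our ingredients are known. The couplings of semichiral fields to each vector multiplet separately, and to the larger semichiral vector multiplet, are described in Refs.~\cite{SVM,GM,NA,CR}. Models containing both a vector and a twisted vector multiplet, but no semichiral matter, appear in Refs.~\cite{MP,CMS}. Other gaugings were studied recently at the classical level in Refs.~\cite{BKK,BLRo}. We know of no earlier computation with doubly charged matter.

Section~\ref{sec:susy} defines the models and gives their scalar Lagrangian. Section~\ref{sec:EG} computes the two genera and compares them with those of models without semichiral fields. Section~\ref{sec:eff} treats the Coulomb branch, and section~\ref{sec:con} states the limits of our results. Two longer derivations are placed in the appendices.

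\section{Two-dimensional $\CN=(2,2)$ supersymmetry}\label{sec:susy}

\subsection{Supersymmetric multiplets}

We use the superspace of Ref.~\cite{NZ}, with signature $(-,+)$, $\partial_\pm=\frac12(\partial_0\pm\partial_1)$ and $\{\mathbb D_\pm,\bar{\mathbb D}_\pm\}=2i\partial_\pm$. Chiral, twisted chiral and semichiral superfields obey
\begin{equation}
\bar{\mathbb D}_\pm\Phi=0\,,\qquad \bar{\mathbb D}_+\tilde\Phi=\mathbb D_-\tilde\Phi=0\,,\qquad \bar{\mathbb D}_+\X_L=\bar{\mathbb D}_-\X_R=0\,.
\end{equation}
The measure is normalized so that $\int d^4\theta\,\bar\Phi\Phi$ has bosonic part $-|\partial\phi|^2+|\mathbb D_+\mathbb D_-\Phi|^2$.

The gauge group is a product $G\times\tilde G$ of compact connected groups. The factor $G$ has a vector multiplet $V$ with chiral parameter $\Lambda$. The factor $\tilde G$ has a twisted vector multiplet $\tilde V$ with twisted chiral parameter $\tilde\Lambda$:
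\begin{equation}
e^V\to e^{i\bar\Lambda}e^Ve^{-i\Lambda}\,,\qquad e^{\tilde V}\to e^{i\bar{\tilde\Lambda}}e^{\tilde V}e^{-i\tilde\Lambda}\,.
\end{equation}
The nonzero anticommutators of the gauge covariant spinor derivatives are
\begin{equation}\label{eq:alg}
\{\nabla_\pm,\bar\nabla_\pm\}=2i\CD_\pm\equiv\CP_\pm\,,\qquad
\{\bar\nabla_+,\nabla_-\}=\Sigma\,,\qquad \{\bar\nabla_+,\bar\nabla_-\}=\tilde\Sigma\,,
\end{equation}
and their conjugates. The field strength $\Sigma$ of $G$ is twisted chiral, and the field strength $\tilde\Sigma$ of $\tilde G$ is chiral. Their bosonic components are $\sigma=\Sigma|$, $\tilde\sigma=\tilde\Sigma|$ and
\begin{equation}\label{eq:aux}
\mathsf G\equiv\bar\nabla_-\nabla_+\Sigma|=D-iF-\tfrac12[\sigma,\bar\sigma]\,,\qquad
\tilde{\mathsf G}\equiv\nabla_-\nabla_+\tilde\Sigma|=\tilde D-i\tilde F-\tfrac12[\tilde\sigma,\bar{\tilde\sigma}]\,,
\end{equation}
where $F=F_{01}$ and $\tilde F=\tilde F_{01}$.

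\subsection{Gauged linear sigma models}

Since $\bar{\mathbb D}_+\tilde\Lambda=0$ and $\bar{\mathbb D}_-\bar{\tilde\Lambda}=0$, the transformations
\begin{equation}
\X_L\to e^{i\Lambda}e^{i\tilde\Lambda}\,\X_L\,,\qquad \X_R\to e^{i\Lambda}e^{i\bar{\tilde\Lambda}}\,\X_R
\end{equation}
preserve the semichiral constraints in any representation of $G\times\tilde G$. They leave invariant each term of
\begin{equation}\label{eq:K}
K=-\Big[\bar\X_Le^{V+\tilde V}\X_L+\bar\X_Re^{V-\tilde V}\X_R+\alpha\big(\bar\X_Le^V\X_R+\bar\X_Re^V\X_L\big)\Big]\,,\qquad\alpha>1\,.
\end{equation}
The overall sign makes the kinetic energy positive~\cite{CR,BCJN}. For $\tilde V=0$ this is the coupling used in Ref.~\cite{NZ}.

We take pairs labeled by $A=1,\dots,N_s$, in irreducible representations $R_A\otimes\tilde R_A$. Each has its own parameter $\alpha_A$ and its own flavor symmetry $U(1)^{(A)}$, which multiplies $\X_L$ and $\X_R$ by a common phase. The pair is doubly charged if neither $R_A$ nor $\tilde R_A$ is trivial. We add chiral fields $\Phi$ charged under $G$ and twisted chiral fields $\tilde\Phi$ charged under $\tilde G$:
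\begin{align}\label{eq:L}
\mathcal L={}&\int d^4\theta\Big[-\frac{{\rm tr}\,\bar\Sigma\Sigma}{2e^2}+\frac{{\rm tr}\,\bar{\tilde\Sigma}\tilde\Sigma}{2\tilde e^2}+\bar\Phi e^V\Phi-\bar{\tilde\Phi}e^{\tilde V}\tilde\Phi+\sum_AK_A\Big]\nonumber\\
&+\Big(\int d^2\theta\,W(\Phi)+\int d^2\tilde\theta\,\tilde W(\tilde\Phi)+c.c.\Big)+\text{Fayet--Iliopoulos terms}\,.
\end{align}
We call $(G,\Phi,W)$ the chiral sector and $(\tilde G,\tilde\Phi,\tilde W)$ the twisted sector. Each is an ordinary GLSM~\cite{Phases}.

\subsection{Components and vacua}

For each pair define
\begin{equation}
c=\frac1\alpha\,,\qquad s=\frac1\beta=\sqrt{1-c^2}\,,\qquad
h=\begin{pmatrix}s\X_L\\ c\X_L+\X_R\end{pmatrix}.
\end{equation}
Let $\gamma_i$ be the Pauli matrices acting on this doublet, and set
\begin{equation}
\nu=c\gamma_3-s\gamma_1\,,\qquad\tilde\nu=s\gamma_3+c\gamma_1\,.
\end{equation}
The matrices $\nu,\tilde\nu,\gamma_2$ anticommute and square to one. In Appendix~\ref{app:comp} we eliminate the auxiliary fields of the pair. The scalar Lagrangian becomes
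\begin{equation}\label{eq:Lbos}
h^\dagger\Big(\CD^\mu\CD_\mu-\mathsf M-\alpha D\,\nu-\beta\tilde D\,\tilde\nu-\kappa\,\gamma_2\Big)h\,,\qquad\kappa=\frac scF-\frac cs\tilde F\,,
\end{equation}
with
\begin{equation}\label{eq:M}
\mathsf M=\frac{\alpha^2}2\Big[(1-s\tilde\nu)\sigma\bar\sigma+(1+s\tilde\nu)\bar\sigma\sigma\Big]+\frac{\beta^2}2\Big[(1-c\nu)\tilde\sigma\bar{\tilde\sigma}+(1+c\nu)\bar{\tilde\sigma}\tilde\sigma\Big]\,.
\end{equation}
Note that $\mathsf M\ge0$, since $0<c,s<1$.

If $\tilde R_A$ is trivial, the limit $\alpha\to1$ turns the pair into chiral fields in $R_A\oplus\bar R_A$, as in Refs.~\cite{CR,BCJN}. If $R_A$ is trivial, the limit $\beta\to1$ turns it into twisted chiral fields. For a doubly charged pair both limits are singular, because $\alpha^{-2}+\beta^{-2}=1$.

Once $D$ and $\tilde D$ are eliminated, the potential is a sum of nonnegative terms. With vanishing Fayet--Iliopoulos parameters, the D-term equations are
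\begin{equation}\label{eq:D}
\phi^\dagger t^a\phi+\sum_A\alpha_A\,h_A^\dagger t^a\nu_Ah_A=0\,,\qquad
\tilde\phi^\dagger\tilde t^a\tilde\phi+\sum_A\beta_A\,h_A^\dagger\tilde t^a\tilde\nu_Ah_A=0\,,
\end{equation}
where $t^a,\tilde t^a$ are the generators. A vacuum must also satisfy $dW=d\tilde W=0$ and $\sigma\phi=\tilde\sigma\tilde\phi=0$.

\section{Elliptic genera}\label{sec:EG}

\subsection{Hamiltonian formalism}

Let $J_\pm$ be the R-charge under which $\mathbb D_\pm$ has charge $-1$ and $\mathbb D_\mp$ is neutral. Let $H_\pm$ be the light-cone Hamiltonian that appears in $\{Q_\pm,\bar Q_\pm\}$. For a flavor torus $T$ with generators $\mathsf K$, the two genera are
\begin{equation}
Z_\pm(\tau,z,v)={\rm Tr}_{\rm RR}(-1)^Fq^{H_\pm}\bar q^{H_\mp}e^{2\pi izJ_\pm}e^{2\pi iv\cdot\mathsf K}\,,\qquad q=e^{2\pi i\tau}\,.
\end{equation}
Each is defined up to an overall sign. We regard weights as linear functions of the chemical potentials. R-charges are assigned in the standard way: $J_+=J_-=r$ on a chiral scalar, and $J_+=-J_-=r$ on a twisted chiral scalar. The semichiral scalars are neutral.

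Consider a free multiplet of weight $w$. In $Z_\pm$, the oscillators counted by $\bar q$ cancel. What remains is a factor $1/\vartheta_1(\tau,w+jz)$ for each complex scalar and a factor $\vartheta_1(\tau,w+jz)$ for each fermion of chirality $\pm$, where $j$ is the $J_\pm$ charge of the field~\cite{BEHT}.

The fermions are $\nabla_\pm\Phi$ for a chiral field, and $\nabla_+\tilde\Phi$, $\bar\nabla_-\tilde\Phi$ for a twisted chiral field. A semichiral pair has two fermions of each chirality, with $j=-1$ and $j=1$; see \eqref{eq:ferm}. Define
\begin{equation}
E(w)=\frac{\vartheta_1(\tau,w-z)}{\vartheta_1(\tau,w)}\,,\qquad f(w)=E(w)E(-w)\,.
\end{equation}
Since $\vartheta_1$ is odd, the contributions are
\begin{equation}\label{eq:table}
\begin{array}{c||c|c|c}
&\text{chiral}&\text{twisted chiral}&\text{semichiral pair}\\\hline
Z_+&E(w+rz)&E(w+rz)&f(w)\\\hline
Z_-&E(w+rz)&E(-w+rz)&f(w)
\end{array}
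\end{equation}
The last column is the determinant found in Ref.~\cite{NZ}.

\subsection{Path integral formalism}

The targets of our models are noncompact. By the elliptic genus of such a model we mean the localized one, namely the contribution of the configurations of zero action to the twisted torus path integral. For a sigma model with complex structures $I_\pm$ and finitely many $T$-fixed points, this is the usual fixed point expression for the equivariant genus~\cite{WittenEG,HLM},
\begin{equation}\label{eq:fp}
Z_\pm=\sum_{p}\ \prod_{w\in T_p^{1,0}(I_\pm)}E(w)\,.
\end{equation}

Semichiral scalars often have flat directions that no flavor symmetry lifts~\cite{BCJN}. The following condition avoids them. We call a sector \emph{regular} if:
\begin{enumerate}
\item The critical locus $Y$ of its superpotential is a smooth connected affine variety, and the Hessian is nondegenerate in the normal directions.
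\item The complexified gauge group acts freely on $Y$.
\item The symmetries $J_\pm$ are anomaly free and act trivially on $Y$.
\item The flavor torus of the sector has finitely many fixed points on the quotient of $Y$ by the complexified gauge group.
\end{enumerate}
Suppose both sectors are regular, with quotients $X$ and $\tilde X$, and set the Fayet--Iliopoulos parameters to zero. Let $T$ be the product of their flavor tori and of all the $U(1)^{(A)}$. The semichiral fields cause no anomaly, because their fermions of each chirality have equal gauge charges and opposite R-charges.

The gauge group acts freely on $(\phi,\tilde\phi)\in Y\times\tilde Y$. Hence $\sigma=\tilde\sigma=0$ in every vacuum, and the equations \eqref{eq:D} have surjective differential. The vacua therefore form a smooth manifold $\mathcal M$, and all other modes are massive. For generic $v$, the configurations of zero action are the fixed points of $T$ on $\mathcal M$.

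At a fixed point, the action of $U(1)^{(A)}$ must be undone by a gauge transformation. This transformation fixes $\phi$ and $\tilde\phi$, so it is trivial, and therefore $h_A=0$. The locus $h=0$ in $\mathcal M$ is $X\times\tilde X$. Thus the fixed points are the pairs $(p,\tilde p)$ of fixed points of the two sectors. At such a point the flavor holonomy $v$ is compensated by gauge holonomies $u_p$ and $\tilde u_{\tilde p}$, which are linear in $v$.

The action is quadratic in the semichiral fields, so at $h=0$ the Gaussian integral splits into three factors. In each sector the massive multiplets cancel, leaving the tangent weights. The semichiral fields are free fields in the flat background $(v,u_p,\tilde u_{\tilde p})$. Let $\xi_A$ be the chemical potential of $U(1)^{(A)}$, and define
\begin{gather}
C_p(v)=\prod_{w\in T_pX}E(w)\,,\qquad\tilde C_{\tilde p}(v)=\prod_{w\in T_{\tilde p}\tilde X}E(w)\,,\nonumber\\
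S_{p\tilde p}(v)=\prod_A\ \prod_{\rho\in R_A}\ \prod_{\tilde\rho\in\tilde R_A}f\big(\xi_A+\rho(u_p)+\tilde\rho(\tilde u_{\tilde p})\big)\,,\label{eq:S}
\end{gather}
where $\rho,\tilde\rho$ run over the weights of the representations. The relative signs of the fixed points can be read off at $z=0$. There the genus is a Lefschetz number, to which all isolated fixed points in a connected component contribute equally, and $X\times\tilde X$ is connected. Using \eqref{eq:table}, we obtain
\begin{equation}\label{eq:Z}
Z_\pm(v)=\sum_{p,\tilde p}C_p(v)\,S_{p\tilde p}(v)\,\tilde C_{\tilde p}(\pm v)\,.
\end{equation}

Suppose that no pair is doubly charged. Replace each pair with trivial $\tilde R_A$ by chiral fields in $R_A\oplus\bar R_A$. Replace each remaining pair by twisted chiral fields in $\tilde R_A\oplus\bar{\tilde R}_A$. Give the two summands opposite $U(1)^{(A)}$ charges. The new model has the same fixed points, and by \eqref{eq:table} it has the same contribution from each. We conclude:

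\emph{With regular sectors and arbitrary gauge groups, a model with no doubly charged pair has the same two elliptic genera as a GLSM without semichiral superfields.}

Even with doubly charged pairs, $Z_+$ alone is the genus of a purely chiral model. One gauges $\tilde G$ with an ordinary vector multiplet, makes $\tilde\Phi$ chiral, and replaces each pair by two chiral fields. The same holds for $Z_-$, but now $\tilde\Phi$ must be put in the conjugate gauge and flavor representation. These are two different models, so the question is whether a single model reproduces both genera.

\subsection{Models without semichiral superfields}

Take any model \eqref{eq:L} without semichiral fields whose genera are defined. We do not assume that it is regular, and we allow any flavor torus, including one that acts on both sectors at once. The model is the tensor product of its two sectors.

Worldsheet parity exchanges $Z_+$ and $Z_-$. It maps the chiral sector to one with the same fields and charges. In the twisted sector it exchanges the constraints on $\tilde\Phi$ and $\bar{\tilde\Phi}$, which reverses the charges, in agreement with \eqref{eq:table}. Hence there are functions $C$ and $\tilde C$ with
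\begin{equation}
Z_+(v)=C(v)\,\tilde C(v)\,,\qquad Z_-(v)=\pm\,C(v)\,\tilde C(-v)\,.
\end{equation}
It follows that
\begin{equation}\label{eq:Delta}
\Delta(v)\equiv Z_+(v)Z_+(-v)-Z_-(v)Z_-(-v)=0\,.
\end{equation}
One may also couple the sectors through the K\"ahler potential, or let $W$ depend on $\tilde\Sigma$ and $\tilde W$ on $\Sigma$. The residue formula of Ref.~\cite{BEHT} does not involve such couplings, so \eqref{eq:Delta} still holds whenever that formula applies.

Now return to \eqref{eq:Z}, and write $C^\vee(v)=C(-v)$. Since $S_{p\tilde p}$ is even in $v$, matrix notation gives
\begin{equation}
\Delta=\det\left[\begin{pmatrix}C\\C^\vee\end{pmatrix}S\begin{pmatrix}\tilde C&\tilde C^\vee\end{pmatrix}\right].
\end{equation}
By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\Delta=\sum_{p<p'}\sum_{\tilde p<\tilde p'}\big(C_pC^\vee_{p'}-C_{p'}C^\vee_p\big)\big(S_{p\tilde p}S_{p'\tilde p'}-S_{p\tilde p'}S_{p'\tilde p}\big)\big(\tilde C_{\tilde p}\tilde C^\vee_{\tilde p'}-\tilde C_{\tilde p'}\tilde C^\vee_{\tilde p}\big)\,.
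\end{equation}
Without doubly charged pairs the matrix $S$ has rank one, and every term vanishes.

\subsection{$U(k)\times U(\tilde k)$ models}\label{sec:Uk}

Let $G=U(k)$ and choose $N>k$. The chiral sector contains $N$ fundamentals forming a $k\times N$ matrix $x$, and $N$ antifundamentals forming an $N\times k$ matrix $y$. It also contains an adjoint $\Pi$ with $r=1$, and
\begin{equation}
W={\rm tr}\,\Pi\,(xy-\zeta\mathbf 1_k)\,,\qquad\zeta\ne0\,.
\end{equation}
The $i$-th column of $x$ and the $i$-th row of $y$ have flavor weights $-a_i$ and $a_i$. A common shift of the $a_i$ can be absorbed by a gauge transformation, so we set $a_1=0$. Finally we add $N-k$ fundamentals and $N-k$ antifundamentals that do not appear in $W$, with flavor weights $m_l$ and $m'_l$. We call them spectators.

This sector is regular. The critical locus is given by $xy=\zeta\mathbf 1_k$ and $\Pi=0$. On it $x$ has rank $k$, so the constraint is nondegenerate and $GL(k,\mathbb C)$ acts freely. There is no anomaly, since fundamentals and antifundamentals are equal in number.

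The quotient $X$ is a vector bundle over the space of rank $k$ projectors $yx/\zeta$. Its fixed points are the coordinate projectors, labeled by subsets $I\subset\{1,\dots,N\}$ of size $k$. They have $u_I=(a_i)_{i\in I}$ and
\begin{equation}\label{eq:CI}
C_I=\prod_{i\in I}\Big[\prod_{j\notin I}f(a_i-a_j)\prod_{l=1}^{N-k}E(m_l+a_i)\,E(m'_l-a_i)\Big]\,.
\end{equation}
The twisted sector is built in the same way, with $\tilde G=U(\tilde k)$ and $\tilde N>\tilde k$. The semichiral representations are arbitrary.

We now isolate one term of \eqref{eq:CB}. Take $I=\{1,\dots,k\}$ and $I'=\{2,\dots,k+1\}$, and set
\begin{equation}
\{m_l\}=\{z-a_j:j\notin I\}\,,\qquad\{m'_l\}=\{a_j-z:j\notin I'\}\,.
\end{equation}
Every spectator factor in any $C_J$ or $C_J^\vee$ then has the form $E(\pm z+a_i-a_j)$. For generic $z$ and $a_i$ it is finite, and it vanishes only when its argument is $z$. Therefore $C_J\ne0$ exactly for $J=I$, and $C^\vee_J\ne0$ exactly for $J=I'$. Make the same choice in the twisted sector. Since $S$ does not depend on the spectator weights, $\Delta$ becomes a nonzero multiple of
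\begin{equation}\label{eq:minor}
S_{I\tilde I}\,S_{I'\tilde I'}-S_{I\tilde I'}\,S_{I'\tilde I}\,.
\end{equation}

Suppose that \eqref{eq:minor} vanishes identically. As a function of $\xi_A$, each factor of \eqref{eq:S} has a double pole at $\xi_A=-\rho(u_p)-\tilde\rho(\tilde u_{\tilde p})$. Its zeros are displaced by $\pm z$, so generically they cancel no poles. The two products in \eqref{eq:minor} must then have the same list of poles, with multiplicities. In terms of the characters of $R_A$ and $\tilde R_A$, this says
\begin{equation}
\big[{\rm ch}_{R_A}(u_I)-{\rm ch}_{R_A}(u_{I'})\big]\,\big[{\rm ch}_{\tilde R_A}(\tilde u_{\tilde I})-{\rm ch}_{\tilde R_A}(\tilde u_{\tilde I'})\big]=0\qquad\text{for all }A\,.
\end{equation}
The character of a nontrivial representation of $U(k)$ is a nonconstant symmetric function, so it depends on each of its arguments. If $R_A$ is nontrivial, ${\rm ch}_{R_A}(u_{I'})$ thus depends on $a_{k+1}$, while ${\rm ch}_{R_A}(u_I)$ does not. The first bracket is then nonzero. The same applies to $\tilde R_A$ and the second bracket. Combining this with the previous two subsections, we reach our main result.

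\emph{For all $N>k\ge1$ and $\tilde N>\tilde k\ge1$, and for every semichiral representation, the following are equivalent:}
\begin{enumerate}
\item[(a)] \emph{No semichiral pair is doubly charged.}
\item[(b)] \emph{The two genera are those of one GLSM \eqref{eq:L} without semichiral superfields.}
\item[(c)] \emph{The identity \eqref{eq:intro} holds.}
\end{enumerate}

\subsection{$U(1)\times U(1)$ models}\label{sec:U1}

The smallest case is $k=\tilde k=1$ and $N=\tilde N=2$. Write $a=a_2$ and $\tilde a=\tilde a_2$, and let the pairs have charges $(Q_A,\tilde Q_A)$. There are four fixed points, labeled by $\epsilon,\tilde\epsilon\in\{0,1\}$, and
\begin{align}\label{eq:ZU1}
Z_\pm=f(a)f(\tilde a)\sum_{\epsilon,\tilde\epsilon}\ &E(m+\epsilon a)\,E(m'-\epsilon a)\,E\big(\pm(\tilde m+\tilde\epsilon\tilde a)\big)\,E\big(\pm(\tilde m'-\tilde\epsilon\tilde a)\big)\nonumber\\
&\times\prod_Af\big(\xi_A+\epsilon Q_Aa+\tilde\epsilon\tilde Q_A\tilde a\big)\,.
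\end{align}
The target has complex dimension $n=8+2N_s$. The sum \eqref{eq:CB} has a single term. For one pair of charge $(1,1)$, its middle factor is
\begin{equation}
f(\xi)\,f(\xi+a+\tilde a)-f(\xi+a)\,f(\xi+\tilde a)\,,
\end{equation}
which is nonzero because it has a double pole at $\xi=0$.

A nonlinear model of chiral and twisted chiral fields need not be a product, so the derivation of \eqref{eq:Delta} does not apply to it. Its target can be any generalized K\"ahler manifold with $[I_+,I_-]=0$~\cite{GHR}. Let $T$ be the flavor torus above, whose weight lattice has the basis $a,\tilde a,m,m',\tilde m,\tilde m',\xi_A$. In Appendix~\ref{app:nl} we prove the following.

\emph{If $Q_A\tilde Q_A\ne0$ for some $A$, then \eqref{eq:ZU1} is not the pair of genera \eqref{eq:fp} of any connected generalized K\"ahler manifold with $[I_+,I_-]=0$, for any action of $T$ that preserves the structure and has finitely many fixed points.}

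\section{Low energy effective action}\label{sec:eff}

On the Coulomb branch we take $\sigma,\tilde\sigma,D,\tilde D,F,\tilde F$ to be constant and valued in the Cartan subalgebra. No regularity assumption is needed here. We include both kinds of mass, by coupling $U(1)^{(A)}$ to a frozen vector multiplet and a frozen twisted vector multiplet with scalars $M_A$ and $\tilde M_A$.

Each weight $(\rho,\tilde\rho)$ contributes separately. For one weight, we write $\sigma$ for $\rho(\sigma)+M_A$, $\tilde\sigma$ for $\tilde\rho(\tilde\sigma)+\tilde M_A$, $D$ for $\rho(D)$, and so on. The fields couple to the field strength $\CF=F+\tilde F$.

By \eqref{eq:Lbos}, the two complex scalars have squared masses $\mu^2\pm\lambda$, where
\begin{equation}
\mu^2=\alpha^2|\sigma|^2+\beta^2|\tilde\sigma|^2\,,\qquad\lambda^2=\alpha^2D^2+\beta^2\tilde D^2+\kappa^2\,.
\end{equation}
We assume $\mu\neq0$. The fermion mass matrix \eqref{eq:Dirac} is $\mu$ times an element of $SU(2)$. A constant $SU(2)$ rotation of the fermions of one chirality has no anomaly, and it leaves two Dirac fermions of real mass $\mu$. In particular, no field-dependent theta angle is induced.

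The heat kernel of $-\CD^2$ in a constant field has diagonal value $\frac1{4\pi t}\frac{t\CF}{\sin t\CF}$. A Dirac fermion contributes with the opposite sign to a scalar and with the spin factor $\cos t\CF$. Adding the four contributions gives
\begin{equation}\label{eq:EH}
\mathcal L_{\rm eff}=\frac1{2\pi}\int_0^\infty\frac{dt}{t^2}\,e^{-t\mu^2}\,\frac{t\CF}{\sin t\CF}\,\big(\cosh t\lambda-\cos t\CF\big)\,,
\end{equation}
which we read as a power series in $D,\tilde D,F,\tilde F$. Every coefficient is finite.

A twisted superpotential would give a term linear in $D-iF$, and a superpotential would give one linear in $\tilde D-i\tilde F$. The series \eqref{eq:EH} has no linear terms. Hence both effective superpotentials vanish, apart from the constant shift of the theta angles that depends on the sign convention for the fermion determinant.

At second order the terms in $F\tilde F$ cancel, and
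\begin{equation}\label{eq:quad}
\mathcal L^{(2)}_{\rm eff}=\frac{\lambda^2+\CF^2}{4\pi\mu^2}=\frac{\alpha^2(D^2+F^2)+\beta^2(\tilde D^2+\tilde F^2)}{4\pi\mu^2}\,.
\end{equation}
A generalized K\"ahler potential contributes $-K_{\sigma\bar\sigma}(D^2+F^2)+K_{\tilde\sigma\bar{\tilde\sigma}}(\tilde D^2+\tilde F^2)$. That \eqref{eq:quad} has this form is a check on the term $\kappa\gamma_2$ in \eqref{eq:Lbos}. These second derivatives determine $K$ up to generalized K\"ahler transformations. Integrating with the help of $(x\partial_x)^2{\rm Li}_2(-x)=-x/(1+x)$ and summing over weights, we find
\begin{equation}\label{eq:Keff}
K_{\rm eff}=-\frac1{4\pi}\sum_{A,\rho,\tilde\rho}\left[{\rm Li}_2\!\left(-\frac{\beta_A^2|\tilde\rho(\tilde\Sigma)+\tilde M_A|^2}{\alpha_A^2|\rho(\Sigma)+M_A|^2}\right)+\frac12\log^2\!\big(\alpha_A^2|\rho(\Sigma)+M_A|^2\big)\right].
\end{equation}
The integral over the semichiral fields is Gaussian, so this is their entire contribution in a fixed gauge background. Loops of the vector multiplets are not included.

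Each term of \eqref{eq:Keff} is a rescaling of the potential of Ro\v cek, Schoutens and Sevrin~\cite{RSS}, which is known to arise from a hypermultiplet on $\CN=(4,4)$ Coulomb branches~\cite{DS,Sam}. Here its two arguments belong to different gauge groups, and their relative scale depends on the pair.

\section{Conclusion and future directions}\label{sec:con}

We have extended the agreement of elliptic genera found in Ref.~\cite{NZ} to both chiralities and to nonabelian models with regular sectors, provided that no semichiral pair is doubly charged. In the models of section~\ref{sec:Uk} this condition is also necessary. A doubly charged pair links the fixed points of the chiral sector to those of the twisted sector, and $\Delta$ detects the link. The vanishing of the effective superpotentials holds with or without such pairs.

Our results have three limits. First, they concern the localized genera. At finite coupling the continuum may add nonholomorphic terms to the traces, as it does for Taub--NUT space~\cite{HLM}, and we have not computed these. Second, we have compared only with the linear models \eqref{eq:L} and with smooth connected nonlinear models having isolated fixed points. We say nothing about orbifolds, about other nonlinear models, or about T-dual frames in which a flavor symmetry acts on winding modes. Third, our targets are noncompact. It would be interesting to know whether the two elliptic genera of a compact generalized K\"ahler manifold can differ at $v=0$.

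\appendix
\section{The gauged semichiral pair in components}\label{app:comp}

In terms of covariantly semichiral fields, \eqref{eq:K} keeps its form with the exponentials removed. Its equations of motion are
\begin{equation}
\nabla_+(\X_L+\alpha\X_R)=0\,,\qquad\nabla_-(\alpha\X_L+\X_R)=0\,.
\end{equation}
Introduce a second doublet,
\begin{equation}
h'=Oh=\begin{pmatrix}-s\X_R\\ \X_L+c\X_R\end{pmatrix},\qquad O=\begin{pmatrix}c&-s\\s&c\end{pmatrix}.
\end{equation}
The constraints and the equations of motion together read
\begin{equation}\label{eq:con}
\bar\nabla_+h_1=\nabla_+h_2=0\,,\qquad\bar\nabla_-h_1'=\nabla_-h_2'=0\,.
\end{equation}
The physical fermions are
\begin{equation}\label{eq:ferm}
\psi_+=\nabla_+h_1\,,\quad\chi_+=\bar\nabla_+h_2\,,\quad\psi_-=\nabla_-h_1'\,,\quad\chi_-=\bar\nabla_-h_2'\,.
\end{equation}

Put $b=\alpha\Sigma$ and $\tilde b=\beta\tilde\Sigma$. From $h_1=ch_1'+sh_2'$ we get $\nabla_-h_1=c\psi_-$. Applying $\bar\nabla_+$ and using \eqref{eq:alg} and \eqref{eq:con} gives $\bar\nabla_+\psi_-=bh_1$. The same step gives all of
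\begin{equation}\label{eq:eight}
\begin{aligned}
\bar\nabla_+\psi_-&=bh_1\,,&\nabla_+\psi_-&=-\bar{\tilde b}h_2\,,&\bar\nabla_+\chi_-&=\tilde bh_1\,,&\nabla_+\chi_-&=\bar bh_2\,,\\
\bar\nabla_-\psi_+&=\bar bh_1'\,,&\nabla_-\psi_+&=\bar{\tilde b}h_2'\,,&\bar\nabla_-\chi_+&=-\tilde bh_1'\,,&\nabla_-\chi_+&=bh_2'\,.
\end{aligned}
\end{equation}
The first line implies
\begin{equation}\label{eq:Pplus}
\begin{aligned}
\CP_+\psi_-&=b\psi_+-\bar{\tilde b}\chi_++(\nabla_+b)h_1-(\bar\nabla_+\bar{\tilde b})h_2\,,\\
\CP_+\chi_-&=\tilde b\psi_++\bar b\chi_++(\nabla_+\tilde b)h_1+(\bar\nabla_+\bar b)h_2\,.
\end{aligned}
\end{equation}
The second line gives $\CP_-\psi_+$ and $\CP_-\chi_+$ in the same way. When the gauginos vanish, the Dirac equations are therefore
\begin{equation}\label{eq:Dirac}
\CP_+\begin{pmatrix}\psi_-\\\chi_-\end{pmatrix}=\mathsf m\begin{pmatrix}\psi_+\\\chi_+\end{pmatrix},\qquad
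\CP_-\begin{pmatrix}\psi_+\\\chi_+\end{pmatrix}=\mathsf m^\dagger\begin{pmatrix}\psi_-\\\chi_-\end{pmatrix},\qquad
\mathsf m=\begin{pmatrix}\alpha\sigma&-\beta\bar{\tilde\sigma}\\\beta\tilde\sigma&\alpha\bar\sigma\end{pmatrix}.
\end{equation}

For the scalars, note that $\CP_-h_1'=\bar\nabla_-\psi_-$ and $\CP_-h_2'=\nabla_-\chi_-$. Apply $\bar\nabla_-$ to the first equation of \eqref{eq:Pplus} and $\nabla_-$ to the second, and drop terms containing gauginos. The conjugates of \eqref{eq:aux} are $\nabla_-\bar\nabla_+\bar\Sigma|=-\mathsf G^\dagger$ and $\bar\nabla_-\bar\nabla_+\bar{\tilde\Sigma}|=-\tilde{\mathsf G}^\dagger$. With \eqref{eq:eight} we obtain
\begin{equation}\label{eq:wave}
\begin{aligned}
\CP_+\CP_-h_1'&=(b\bar b+\bar{\tilde b}\tilde b)h_1'+\alpha\mathsf Gh_1+\beta\tilde{\mathsf G}^\dagger h_2\,,\\
\CP_+\CP_-h_2'&=(\bar bb+\tilde b\bar{\tilde b})h_2'+\beta\tilde{\mathsf G}h_1-\alpha\mathsf G^\dagger h_2\,.
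\end{aligned}
\end{equation}

Multiply by $O^{-1}$ and use $O^{-1}\gamma_3O=c\nu-s\tilde\nu$. With $\delta=\frac12[\sigma,\bar\sigma]$ and $\tilde\delta=\frac12[\tilde\sigma,\bar{\tilde\sigma}]$, the result is
\begin{align}
\CP_+\CP_-h=\Big[&\tfrac12\alpha^2\{\sigma,\bar\sigma\}+\tfrac12\beta^2\{\tilde\sigma,\bar{\tilde\sigma}\}+(\alpha^2\delta-\beta^2\tilde\delta)(c\nu-s\tilde\nu)\nonumber\\
&+\alpha(D-\delta)\nu+\beta(\tilde D-\tilde\delta)\tilde\nu+\kappa\gamma_2-i(F+\tilde F)\Big]h\,.
\end{align}
The last term cancels, because $\CP_+\CP_-=\CD^\mu\CD_\mu-i(F+\tilde F)$. The commutator terms add up to $-s\alpha^2\delta\,\tilde\nu-c\beta^2\tilde\delta\,\nu$, which completes the anticommutators to \eqref{eq:M}. This is the equation of motion of \eqref{eq:Lbos}.

A quadratic Lagrangian is fixed by its equation of motion and its two-derivative term. By dimensional analysis that term is the same as in the free theory. There the kinetic matrix of $(X_L,X_R)$ is $\left(\begin{smallmatrix}1&c\\c&1\end{smallmatrix}\right)$~\cite{NZ}, which is the unit matrix in terms of $h$. This proves \eqref{eq:Lbos}. For the same dimensional reason, the Jacobian from eliminating the auxiliary fields does not depend on the background.

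\section{Nonlinear models of chiral and twisted chiral superfields}\label{app:nl}

We prove the statement of section~\ref{sec:U1}. Suppose that a manifold $\mathcal M'$ as described there has the genera \eqref{eq:ZU1}, up to signs. We first show that its fixed points must have the same weights as those in \eqref{eq:ZU1}. We then show that this is impossible.

\paragraph{Dimension and number of fixed points.}
At $z=0$ we have $E=1$. So the signs are positive, and $\mathcal M'$ has four fixed points.

Under $z\to z+j\tau$ with $j\in\mathbb Z$, a sum \eqref{eq:fp} in dimension $n$ becomes $e^{-\pi inj^2\tau}$ times a finite sum of exponentials in $j$. A nonzero sum of exponentials cannot grow or decay like a Gaussian. Hence $\mathcal M'$ also has dimension $n$, and it has $4n$ weights in total.

\paragraph{Counting weights.}
Scale $z$ and $v$ to zero at the same rate, so that $E(w)\to1-z/w$. For each of $I_+$ and $I_-$, the polynomial in $z$
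\begin{equation}\label{eq:rat}
\sum_p\prod_{w\in T_p}\Big(1-\frac zw\Big)
\end{equation}
is then the same for $\mathcal M$ and $\mathcal M'$.

Let $\ell$ be a primitive weight. Write the weights at $p$ that are proportional to $\ell$ as $d_i\ell$, with nonzero integers $d_i$. Set $s_j(p)=\sum_id_i^{-j}$. In \eqref{eq:rat}, consider the simple pole along $\ell=0$ at order $z$ and the double pole at order $z^2$. They show that
\begin{equation}
\Gamma_1=\sum_ps_1(p)\,,\qquad\Gamma_2=\sum_p\big(s_2(p)-s_1(p)^2\big)
\end{equation}
agree for the two manifolds. Let $N_\ell$ and $N'_\ell$ count the weights proportional to $\ell$ over all fixed points of $\mathcal M$ and of $\mathcal M'$. Since $|d_i|\ge1$,
\begin{equation}\label{eq:ineq}
N'_\ell\ge|\Gamma_1|\,,\qquad N'_\ell\ge\Gamma_2\,.
\end{equation}

Two kinds of lines occur in \eqref{eq:ZU1}. On a spectator line, all the $d_i$ equal $1$ or all equal $-1$, so $|\Gamma_1|=N_\ell$. On every other line, the weights at each fixed point form a pair $\pm\ell$ or are absent, so $\Gamma_2=N_\ell$. Thus $N'_\ell\ge N_\ell$ for every line. Both sets of numbers add up to $4n$, so equality holds throughout.

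It follows that $\mathcal M'$ has no weights on other lines. The equality cases of \eqref{eq:ineq} give more. On a spectator line, the weights of $\mathcal M'$ equal those of $\mathcal M$. On the remaining lines, $d_i=\pm1$ and $s_1(p)=0$ at each fixed point.

The tangent space of $\mathcal M'$ splits into a chiral part, where $I_+=I_-$, and a twisted part, where $I_+=-I_-$. Passing from $I_+$ to $I_-$ reverses exactly the twisted weights. The conclusions above hold for both complex structures. Therefore $m+\epsilon a$ and $m'-\epsilon a$ are chiral weights, and the spectator weights with tildes are twisted. On the remaining lines, $s_1(p)$ vanishes separately for the chiral and the twisted weights.

\paragraph{Identifying the fixed points.}
Choose $A$ with $Q_A\tilde Q_A\ne0$, and set
\begin{equation}
\eta_{\epsilon\tilde\epsilon}=\xi_A+\epsilon Q_Aa+\tilde\epsilon\tilde Q_A\tilde a\,.
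\end{equation}
These span four distinct lines, each with $N_\ell=2$. So the pair $\pm\eta_{\epsilon\tilde\epsilon}$ occurs at exactly one fixed point $p_{\epsilon\tilde\epsilon}$ of $\mathcal M'$.

Compare the double poles of \eqref{eq:rat} along $\eta_{\epsilon\tilde\epsilon}=0$. A single fixed point contributes on each side. Comparing roots in $z$, we see that the other weights at $p_{\epsilon\tilde\epsilon}$ agree, modulo $\eta_{\epsilon\tilde\epsilon}$, with those of the term $(\epsilon,\tilde\epsilon)$ in \eqref{eq:ZU1}.

A spectator weight is not congruent modulo $\eta_{\epsilon\tilde\epsilon}$ to any other weight in our list. So $p_{\epsilon\tilde\epsilon}$ has exactly the spectator weights of that term, and the four points $p_{\epsilon\tilde\epsilon}$ are distinct. Then none of the other weights at $p_{\epsilon\tilde\epsilon}$ involves $\xi_A$, so the congruences are equalities.

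Each fixed point of $\mathcal M'$ therefore has the weights of one term of \eqref{eq:ZU1}. Up to sign, these weights form a basis of the dual $\mathfrak t^*$ of the Lie algebra of $T$. Each pair $\pm\ell$ is entirely chiral or entirely twisted. Let $U_p$ and $\tilde U_p$ be the spans of the chiral and of the twisted weights at $p$. Then
\begin{equation}\label{eq:split}
\mathfrak t^*=U_p\oplus\tilde U_p\,.
\end{equation}

\paragraph{Connectedness.}
Near any point of $\mathcal M'$ there are coordinates such that $(\phi,\tilde\phi)$ is holomorphic for $I_+$ and $(\phi,\bar{\tilde\phi})$ is holomorphic for $I_-$~\cite{GHR}. The vector field of $v\in\mathfrak t$ preserves both structures, so it has the form
\begin{equation}
k_v(\phi)\,\partial_\phi+\tilde k_v(\tilde\phi)\,\partial_{\tilde\phi}+c.c.\,,
\end{equation}
with $k_v$ and $\tilde k_v$ holomorphic. Its chiral part $k_v$ is globally defined.

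Near a fixed point $p$, the compact group $T$ acts on the coordinates $\phi$ alone, and this action can be linearized. So $k_v$ vanishes near $p$ if and only if all the chiral weights at $p$ vanish on $v$. Since $\mathcal M'$ is connected, analytic continuation shows that this happens if and only if $k_v$ vanishes everywhere. Hence $U_p=U$ does not depend on $p$. In the same way $\tilde U_p=\tilde U$.

Both $m$ and $m+a$ are chiral weights, so $a\in U$. Likewise $\tilde a\in\tilde U$. Each $\eta_{\epsilon\tilde\epsilon}$ is a weight, so it lies in $U$ or in $\tilde U$. If $\eta_{00}\in U$, then $\eta_{01}=\eta_{00}+\tilde Q_A\tilde a$ lies in neither, by \eqref{eq:split}. If $\eta_{00}\in\tilde U$, then $\eta_{10}=\eta_{00}+Q_Aa$ lies in neither. This contradiction completes the proof.

\end{document}
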